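\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{Lie algebras and Sen operators\\ of $p$-adic Banach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
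Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field has a finite $p$-basis. By theorems of Sen and Ohkubo, the Lie algebra of inertia in a finite dimensional $p$-adic representation of $G_K$ is determined by the operators of Sen and Brinon. We extend this to every Banach representation whose reduction modulo $p$ has finite conductor, and in particular to all representations with values in a Banach algebra. If the finite dimensional subrepresentations are dense, our hypothesis is equivalent to the existence of the operators. In general it cannot be dropped: we construct a faithful $\C_p$-admissible Banach representation of $G_{\Q_p}$.
\end{abstract}

\section*{Introduction}
For a local field with perfect residue field, Sen proved that the Lie algebra of the image of inertia in a finite dimensional $p$-adic representation is the smallest $\Q_p$-subspace whose $\C_p$-span contains his operator (\cite[Theorem~11]{Sen2}). When the residue field has a $p$-basis with $d$ elements, there are $d+1$ operators $\Theta_0,\dots,\Theta_d$, defined by Brinon (\cite{Bri}), and the corresponding theorem is due to Ohkubo (\cite[Theorem~3.1]{Ohk}). Later work has enlarged the base. Tongmu He treated varieties with a semi-stable chart (\cite{He}), and Qiu and Yu adapted Sen's argument to points of type~2 over $\C_p$ (\cite{QY}). The Lie algebras in these results are finite dimensional. The operators, however, exist for many representations of infinite dimension (\cite{Sen3}, \cite{BC}, \cite{RC}), and for families over affinoid algebras they can be studied by specialization (\cite{CIT}). One is thus led to ask whether the theorem of Sen and Ohkubo holds for every Banach representation that has such operators. As far as we know, this has been open even for $d=0$.

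We answer this question as follows.
\begin{enumerate}
\item Suppose that the reduction of $V$ modulo $p$ is split by an extension, possibly infinite, with bounded different. Then bounded operators $\Theta_0,\dots,\Theta_d$ exist, and they determine the closed Lie algebra of every sufficiently deep ramification subgroup (Theorem~\ref{thm:main}). For a representation with values in an arbitrary Banach algebra, they determine the closed Lie algebra of inertia itself (Corollary~\ref{cor:alg}).
\item If the finite dimensional subrepresentations are dense in $V$, the existence of the operators implies this hypothesis (Theorem~\ref{thm:conv}).
\item Without any hypothesis the answer is no. There is a Banach representation with $\Theta_0=\dots=\Theta_d=0$ on which no ramification subgroup acts trivially (Theorem~\ref{thm:counter}).
\end{enumerate}

The proof of (1) starts from the congruence used in \cite{Sen1} and \cite{Ohk}. These papers combine it with Sen's comparison of the ramification filtration and the Lie filtration (\cite{Sen0}), which is a theorem on groups of finite dimension. We replace that comparison by a dichotomy for the growth of conductors which is independent of the dimension (Lemma~\ref{lem:growth}). For (3), we use the Fargues--Fontaine curve to show that the kernel of the multiplication map $\C_p\hot_{\Q_p}\C_p\to\C_p$ has no first cohomology and is generated by its invariants.

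\subsection*{Notation}
Throughout, $K$ is a complete discrete valuation field of mixed characteristic $(0,p)$ with $[k_K:k_K^p]=p^d<\infty$. We write $G_K$ for its absolute Galois group, $I_K$ for the inertia group, $\chi$ for the cyclotomic character, $\C_p$ for the completion of $\overline K$, and $\dd_{L/K}$ for the different. The valuation is normalized by $v_p(p)=1$.

A \emph{Banach representation} is a $\Q_p$-Banach space $V$ with a linear action $\rho$ such that $G_K\times V\to V$ is continuous. We fix a stable open bounded lattice $V^\circ$ and an orthonormal basis of it. For a closed subring $R\subset\C_p$, let $\M(R)$ be the ring of bounded matrices over $R$, indexed by this basis, whose columns tend to $0$. Thus $\M(\Q_p)$ and $\M(\C_p)$ are the bounded operators on $V$ and $V\hot\C_p$. Congruences and the Galois action on matrices are taken entrywise. We give these rings the topology of pointwise convergence, for which $\rho$ is continuous.

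A \emph{form} is a continuous linear map $f:\M(\Q_p)\to\Q_p$. It is a finite sum $f(X)=\sum\lambda_i(Xx_i)$ with $\lambda_i\in V^*$ and orthonormal $x_i\in V$, so it extends to an equivariant $\C_p$-linear map on $\M(\C_p)$. We call $f$ \emph{integral} if $f(\M(\Z_p))\subset\Z_p$; then $f(\M(\oo_{\C_p}))\subset\oo_{\C_p}$. For a closed subspace $S\subset\M(\Q_p)$, let $S\hot\C_p$ be the closure of $S\otimes\C_p$ in $\M(\C_p)$. Expand in a Banach basis of $\C_p$ over $\Q_p$. Then $X\in S\hot\C_p$ if and only if all coefficients of $X$ lie in $S$, and by Hahn--Banach this holds if and only if $X$ is killed by all forms vanishing on $S$. In particular, for any set of operators there is a smallest $S$ such that $S\hot\C_p$ contains it.

We often use \emph{Ax's lemma} (\cite{Ax}): if $x\in\C_p$ is fixed modulo $p^k$ by a closed subgroup of $G_K$, then $x$ is congruent modulo $p^{k-2}$ to an algebraic element fixed by that subgroup. It applies entrywise to vectors and to $\M(\C_p)$, small entries being replaced by $0$.

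\section{Some lemmas on conductors}\label{sec:ram}

\begin{dfn}
A closed normal subgroup $N\subset G_K$ has \emph{finite conductor} if $v_p(\dd_{L/K})$ is bounded as $L$ runs through the finite extensions fixed by $N$. A Banach representation has \emph{finite residual conductor} if the kernel of the action on $V^\circ/p$ has finite conductor.
\end{dfn}

The different is transitive and does not grow under base change. Hence the subgroups of finite conductor are stable under finite intersections. They include the open subgroups of $I_K$ that are normal in $G_K$.

In the rest of this section, $F$ is a complete discrete valuation field of mixed characteristic with perfect residue field and absolute ramification index $e$. For $w>0$, let $G_F^{(w)}$ be the ramification group of upper index $ew$. For a closed normal subgroup $N$ put
\[
u(N):=\inf\{w>0;\ G_F^{(w)}\subset N\},
\]
and put $u(L/F):=u(G_L)$ for finite Galois $L/F$. The formula for the different in the upper numbering (\cite[IV]{Ser}) gives
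\begin{equation}\label{eq:diff}
u(L/F)/2\le v_p(\dd_{L/F})\le u(L/F)+1.
\end{equation}
So $N$ has finite conductor if and only if $u(N)<\infty$. Assume this, and let $L$ be fixed by $N$. The normalized Herbrand function of $L/F$ has slope $1$ beyond $u(N)$, so there is $a\ge0$ with
\begin{equation}\label{eq:shift}
G_F^{(u(N)+b)}=G_L^{(a+b)}\quad\text{for all }b>0.
\end{equation}

\begin{lem}\label{lem:char}
Let $u(N)<\infty$. For a continuous character $\psi:N\to\Q_p/\Z_p$, let $b(\psi)$ be the infimum of the $b>0$ such that $\psi$ kills $G_F^{(u(N)+b)}$. Then
\[
\min(2b(p\psi),\,b(p\psi)+1)\le b(\psi)\le\max(b(p\psi)+1,\,2).
\]
In particular, if $N'\subset N$ is closed and normal in $G_F$, and $N/N'$ is abelian and killed by $p^m$, then $u(N')\le u(N)+m+1$.
\end{lem}
\begin{proof}
Extend $\psi$ to $G_L$ for a finite Galois extension $L/F$ fixed by $N$. Put $s(\psi):=u(\ker\psi)$, computed over $L$. The classical description of the breaks of cyclic extensions (\cite{Mar}, \cite{Sen0}) gives
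\[
\min(ps(p\psi),\,s(p\psi)+1)\le s(\psi)\le\max(s(p\psi)+1,\,p/(p-1)).
\]
By (\ref{eq:shift}) we have $b(\psi)=\max(s(\psi)-a,0)$, and likewise for $p\psi$. The inequalities follow. For the last assertion, apply the upper bound $m$ times to each character of $N/N'$.
\end{proof}

\begin{lem}[{cf. \cite[Lemma~3]{Sen1}, \cite[Lemma~1.3]{Ohk}}]\label{lem:key}
Let $u(N)<\infty$ and $x\in\C_p$. Suppose that $\lambda:N\to\Q_p$ satisfies $\lambda(g)\equiv(g-1)x\pmod{p^k}$ for all $g\in N$. Then $\lambda\equiv0\pmod{p^k}$ on $G_F^{(u(N)+6)}$.
\end{lem}
\begin{proof}
We may assume that $x$ is algebraic. Then $g\mapsto(g-1)x$ defines a character $\psi:G_L\to\Q_p/p^k\Z_p$ for some finite Galois $L/F$ fixed by $N$. Let $L'/L$ be the cyclic extension it cuts out, of degree $p^n$, and let $\sigma$ be a generator with $\psi(\sigma)=p^{k-n}$. Ax's lemma gives $y\in L'$ and $z\in\oo_{L'}$ with $\sigma y-y=p^{k-n}+p^{k-2}z$. Taking traces, we get $\mathrm{Tr}_{L'/L}(z)=-p^2$. Hence $v_p(\dd_{L'/L})<3$, and $u(L'/L)<6$ by (\ref{eq:diff}). Now use (\ref{eq:shift}).
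\end{proof}

\begin{lem}\label{lem:growth}
Let $(P_k)_{k\in\Z}$ be a decreasing sequence of closed normal subgroups of $G_F$ of finite conductor, constant for $k\ll0$. Suppose that $P_k/P_{k+3}$ is abelian and killed by $p^3$, and that $g\in P_k\setminus P_{k+1}$ implies $g^p\notin P_{k+2}$. Then either $u(P_k)$ is independent of $k$, or $u(P_k)-k$ is bounded below.
\end{lem}
\begin{proof}
Write $u_k=u(P_k)$ and $\Delta_k=u_{k+1}-u_k\ge0$. Suppose $\Delta_{k+1}>0$, and let $u_{k+1}<w<u_{k+2}$. There is $g\in G_F^{(w)}$ lying in $P_{k+1}\setminus P_{k+2}$. Since $g^p\notin P_{k+3}$, some character $\psi$ of $P_k/P_{k+3}$ has $p\psi(g)\ne0$. Thus $b(p\psi)\ge w-u_k$, and Lemma~\ref{lem:char} gives
\[
u_{k+3}\ge u_k+b(\psi)\ge w+\min(w-u_k,1).
\]
Letting $w\to u_{k+2}$, we obtain $\Delta_{k+2}\ge\min(\Delta_{k+1}+\Delta_k,1)$. Hence, if one $\Delta_k$ is positive, all later ones are positive, and they are eventually at least $1$.
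\end{proof}

\section{Brinon's operators for Banach representations}\label{sec:bri}
Choose a lift $t_1,\dots,t_d$ of a $p$-basis of $k_K$ and compatible systems of roots $\zeta_{p^n}$ and $t_j^{p^{-n}}$. Put
\[
K_n:=K(\zeta_{p^n},t_1^{p^{-n}},\dots,t_d^{p^{-n}}),\quad K_\infty:=\textstyle\bigcup_nK_n,\quad\Gamma_n:=\Gal(K_\infty/K_n),
\]
and $\Gamma:=\Gamma_0$. Let $K^{\geom}$ be generated over $K$ by all the $t_j^{p^{-n}}$. Its completion $K^{\pf}$ is discretely valued with perfect residue field, and we regard $G_{K^{\pf}}$ as a subgroup of $G_K$. For large $n$ we have $\Gamma_n\cong(1+p^n\Z_p)\ltimes p^n\Z_p^d$. Let $\partial_0,\dots,\partial_d$ be the standard basis of $\Lie\,\Gamma$. Thus $\partial_0$ is tangent to $\Gal(K_\infty/K^{\geom})$ and dual to $\log\chi$, and $[\partial_0,\partial_j]=\partial_j$ for $j\ge1$.

\begin{lem}\label{lem:pf}
A closed normal subgroup $N\subset G_K$ has finite conductor if and only if $N\cap G_{K^{\pf}}$ has finite conductor in $G_{K^{\pf}}$.
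\end{lem}
\begin{proof}
Necessity follows by base change. For the converse, let $L/K$ be finite Galois and fixed by $N$, and let $x\in\oo_L$. Put $K^{[0]}=K^{\geom}$. For $j\ge1$, let $K^{[j]}$ be the conjugate of $K^{\geom}$ obtained by multiplying each $t_j^{p^{-n}}$ by $\zeta_{p^n}$. Write $\Omega$ and $\Omega^{[j]}$ for the differentials of $\oo_{\overline K}$ over $\oo_K$ and $\oo_{K^{[j]}}$. By hypothesis and conjugation, there is $b$, independent of $L$ and $x$, such that $p^b\,dx=0$ in every $\Omega^{[j]}$.

The ring $\oo_{K^{\geom}}$ is generated over $\oo_K$ by the $t_j^{p^{-n}}$. So the case $j=0$ gives
\[
p^b\,dx=\sum_{j\ge1}a_j\,d\log t_j^{p^{-n}}\quad\text{in }\Omega
\]
for some $n$ and $a_j\in\oo_{\overline K}$. The image of the right side in $\Omega^{[j]}$ is $-a_j\,d\log\zeta_{p^n}$, which must vanish. By Fontaine's computation of the annihilator of $d\log\zeta_{p^n}$ (\cite{Fon}), we have $v_p(a_j)\ge n-b'$ for an integer $b'$ depending only on $K$. Hence $p^{b+b'}dx=0$ in $\Omega$.

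The module $\Omega_{\oo_L/\oo_K}$ injects into $\Omega$, is generated by $d+1$ elements, and has Fitting ideal $\dd_{L/K}$ (\cite[\S~6.3]{GR}). Therefore $v_p(\dd_{L/K})\le(d+1)(b+b')$.
\end{proof}

By Lemmas~\ref{lem:char} and \ref{lem:pf}, if $V$ has finite residual conductor, then the kernel of the action on $V^\circ/p^k$ has finite conductor for every $k$. In particular, the condition does not depend on $V^\circ$.

We use two standard facts about the tower $(K_n)$ (\cite{Tat}, \cite{Hyo}, \cite{Bri}).
\begin{enumerate}
\item[(T1)] For each finite $L/K$, we have $v_p(\dd_{LK_n/K_n})\to0$.
\item[(T2)] There is an integer $c\ge0$ such that, for all large $n$ and all $k$, the groups $H^0$ and $H^1$ of the complex of continuous cochains
\[
C^\bullet(G_{K_n},\oo_{\C_p}/p^k)\big/C^\bullet(\Gamma_n,\oo_{K_n}/p^k)
\]
are killed by $p^c$.
\end{enumerate}
We recall why $c$ is uniform. By (T1), we may replace $(G_{K_n},\oo_{\C_p})$ by $(\Gamma_n,\oo_{K_\infty})$ up to bounded torsion. Again by (T1), the monomials in the roots of $1,t_1,\dots,t_d$ span $\oo_{K_\infty}$ over $\oo_{K_n}$ up to a factor $p$. The monomials outside $K_n$ span a sum of modules induced from nontrivial characters with values in $\mu_{p^n}$. By Shapiro's lemma and the Hochschild--Serre spectral sequence, their cohomology is killed by a power of $p$ depending only on $d$.

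\begin{dfn}\label{dfn:frame}
A \emph{frame} of $V$ is a matrix $M\in\M(\C_p)^\times$ with the following property for some $n$: for $g\in G_{K_n}$, the matrix
\[
U'_g:=M\rho(g)g(M)^{-1}
\]
lies in $1+p^2\M(\oo_{K_n})$ and depends only on the image of $g$ in $\Gamma_n$.
\end{dfn}

Given a frame, $U'$ is a homomorphism on $\Gamma_n$. If $n$ is large, the elements of $\Gamma_{n+r}$ are $p^r$-th powers in $\Gamma_n$, so $U'\equiv1\pmod{p^{2+r}}$ on $\Gamma_{n+r}$. Thus $U'$ is continuous for the norm, hence analytic, with a derivative $dU':\Lie\,\Gamma\to\M(K_n)$. We put
\[
\vartheta(\xi):=M^{-1}dU'(\xi)M,\qquad\Theta_j:=\vartheta(\partial_j)\in\M(\C_p).
\]
In finite dimension, a frame amounts to a suitable basis of Brinon's module $\mathbb{D}_{\mathrm{Sen}}(V)$, and the $\Theta_j$ are his operators.

\begin{prop}[{cf. \cite{Sen3}, \cite{BC}, \cite[\S~2]{RC}}]\label{prop:frame}
\leavevmode
\begin{enumerate}
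\item The map $\vartheta$ is independent of the frame, and for $g\in G_K$ we have
\begin{equation}\label{eq:equiv}
\vartheta(\mathrm{Ad}(g)\xi)=\rho(g)\,g(\vartheta(\xi))\,\rho(g)^{-1}.
\end{equation}
\item If $V$ has finite residual conductor, then $V$ has a frame.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $M_1,M_2$ be frames, with associated homomorphisms $U'_1,U'_2$. Take $n$ so large that (T2) holds and both are $\equiv1\pmod{p^{c+1}}$ on $\Gamma_n$. The matrix $P=M_2M_1^{-1}$ satisfies $g(P)=U'^{-1}_{2,g}PU'_{1,g}$. Suppose that $P=P_0+p^kQ$ with $P_0\in\M(K_n)$ and $Q$ integral. Then $g\mapsto(g-1)Q$ is congruent modulo $p^{c+1}$ to a function $\Gamma_n\to\M(\oo_{K_n})$. By (T2), $Q$ is congruent modulo $p$ to a matrix over $K_n$. Induction on $k$ gives $P\in\M(K_n)$. So $P$ intertwines $U'_1$ and $U'_2$, and the two maps $\vartheta$ agree. If $M$ is a frame, so is $g(M)\rho(g)^{-1}$, with homomorphism $h\mapsto g(U'_{g^{-1}hg})$. This gives (\ref{eq:equiv}).

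(2) Put $m=2c+2$ and $k=m+2$. We first reduce to a cocycle that is trivial modulo $p^m$.

Let $L$ be the splitting field of $V^\circ/p^k$. As its different is bounded, there is a finite subextension $K'$ over which all finite subextensions of $L$ have different of valuation at most $1/2$. By (T1), for large $n$ all finite subextensions of $LK_n/K_n$ have different of valuation at most $1$. Hence the natural map from $\oo_{\C_p}\otimes_{\oo_{K_n}}\oo_{LK_n}$ to the locally constant $\oo_{\C_p}$-valued functions on $\Gal(LK_n/K_n)$ is injective, with cokernel killed by $p$. Tensor with $V^\circ/p^k$ and take invariants. With $\cN:=(\oo_{LK_n}\otimes V^\circ/p^k)^{G_{K_n}}$, we find that
\[
\phi:\oo_{\C_p}\otimes_{\oo_{K_n}}\cN\to\oo_{\C_p}\otimes V^\circ/p^k
\]
admits an $\oo_{\C_p}$-linear map $\phi'$ with $\phi\phi'=p$ and $\phi'\phi=p$.

Being killed by $p^k$, the $\oo_{K_n}$-module $\cN$ is a direct sum of cyclic modules. Let $x$ generate a summand whose annihilator has valuation $l$. Then $\phi(x)$, and hence $px=\phi'\phi(x)$, is divisible by an element of valuation $k-l$. So $l\le1$ or $l\ge k-1$. Modulo $p^{k-1}$, the summands of the first kind are killed by $\phi$, and those of the second kind form a free module. Lifting $\phi$ and $\phi'$ on this free module gives integral matrices $A,A'$ with $AA'\equiv p$ and $A'A\equiv p\pmod{p^{k-1}}$. Thus $A$ is invertible, $pA^{-1}$ is integral, and we may identify the two index sets. The columns of $A$ are invariant modulo $p^{k-1}$, so the cocycle
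\[
U_g:=A^{-1}\rho(g)g(A)\qquad(g\in G_{K_n})
\]
is $\equiv1\pmod{p^m}$.

We now improve $U$ by successive approximation. Suppose that $U=U^0+y$, where $U^0:\Gamma_n\to1+p^{m-c}\M(\oo_{K_n})$ is continuous and $y\equiv0\pmod{p^j}$ with $j\ge m$. At the start, $U^0=1$ and $j=m$. The cocycle relation gives
\[
y_g+g(y_h)-y_{gh}\equiv U^0_{gh}-U^0_gU^0_h\pmod{p^{j+m-c}}.
\]
Apply (T2) to the entries of $p^{-j}y$. We obtain $x\in p^{j-c}\M(\oo_{\C_p})$ and a continuous $y':\Gamma_n\to p^{j-c}\M(\oo_{K_n})$ with
\[
y_g\equiv y'_g+(g-1)x\pmod{p^{j+m-2c}}.
\]
Here the columns of $x$ and $y'$ may be taken finitely supported, since each column of $y_g$ tends to $0$ uniformly in $g$. Then $(1+x)U_g\,g(1+x)^{-1}\equiv U^0_g+y'_g\pmod{p^{j+2}}$. The process converges and yields a frame.
\end{proof}

\section{Main Theorem}
For a subgroup $N\subset G_K$ with $\rho(N)\subset1+p^2\M(\Z_p)$, let $\mathfrak g(N)$ be the closed span of $\log\rho(N)$ in $\M(\Q_p)$.

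\begin{thm}[{cf. \cite[Theorem~11]{Sen2}, \cite[Theorem~3.1]{Ohk}}]\label{thm:main}
Let $V$ be a Banach representation of finite residual conductor. Let $S$ be the smallest closed subspace of $\M(\Q_p)$ such that $S\hot\C_p$ contains $\Theta_0,\dots,\Theta_d$. Then there is a closed normal subgroup $N_0\subset G_K$ of finite conductor such that
\[
\mathfrak g(N)=S
\]
for every closed normal subgroup $N$ of finite conductor contained in $N_0$. If $\rho$ is continuous for the operator norm, $N_0$ can be taken to be open in $I_K$.
\end{thm}

\begin{cor}\label{cor:alg}
Let $\mathcal A$ be a $\Q_p$-Banach algebra and $\rho:G_K\to\mathcal A^\times$ a continuous homomorphism. Then $\Theta_0,\dots,\Theta_d$ lie in $\mathcal A\hot\C_p$. For every sufficiently small open subgroup $N\subset I_K$, the closed span of $\log\rho(N)$ is the smallest closed subspace $S\subset\mathcal A$ with $\Theta_0,\dots,\Theta_d\in S\hot\C_p$.
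\end{cor}
\begin{proof}
Apply the theorem to $V=\mathcal A$ with the action by left multiplication. The algebra $\mathcal A$ is closed in $\M(\Q_p)$, being the commutant of the right multiplications, and its induced topology is the norm topology.
\end{proof}

For $\mathcal A=\M_h(\Q_p)$ this is Ohkubo's theorem. In general $\mathcal A$ may have no finite dimensional representation, so one cannot argue by specialization.

\begin{cor}\label{cor:zero}
Let $V$ have finite residual conductor. Then $\Theta_0=\dots=\Theta_d=0$ if and only if some subgroup of finite conductor acts trivially on $V$.
\end{cor}

The next theorem shows that for a large class of representations our hypothesis is no restriction.

\begin{thm}\label{thm:conv}
Suppose that the union of the finite dimensional subrepresentations is dense in $V$. Then $V$ has a frame if and only if it has finite residual conductor.
\end{thm}

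The rest of this section contains the proofs of Theorems~\ref{thm:main} and \ref{thm:conv}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a frame $M$, with $n$ as in Definition~\ref{dfn:frame}, and a finite extension $F$ of $K^{\pf}$. Put $\eta=\log\chi$ and $\Theta'=M\Theta_0M^{-1}\in\M(K_n)$. Let
\[
N_m:=\{g\in G_F;\ \rho(g)\equiv1,\ \chi(g)\equiv1\pmod{p^m}\}.
\]
We let $m$ run through large powers of $2$. In this proof, $c$ denotes a constant independent of $m$, which may change from line to line. The group $N_m/N_{2m}$ is abelian and killed by $p^m$, so Lemma~\ref{lem:char} gives $u(N_{2m})\le u(N_m)+m+1$. Hence
\begin{equation}\label{eq:upper}
u(N_m)\le m+\log_2m+c.
\end{equation}

\emph{Step 1: Sen's congruence.} For $g\in N_m$ we have $M\rho(g)=\exp(\eta(g)\Theta')g(M)$, so $g(M)\equiv M\pmod{p^{m-c}}$. By Ax's lemma there is $M_m\equiv M\pmod{p^{m-c}}$ fixed by $N_m$. For large $m$ it is invertible, with inverse bounded independently of $m$. Put $C_m=M_m^{-1}M\equiv1\pmod{p^{m-c}}$. Then $g(C_m)=C_m\exp(-\eta(g)\Theta_0)\rho(g)$. Consequently, for every integral form $f$ and every $g\in N_m$,
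\begin{equation}\label{eq:sen}
(g-1)f(C_m)\equiv f(\log\rho(g))-\eta(g)f(\Theta_0)\pmod{p^{2m-c}},
\end{equation}
with $c$ independent of $f$.

\emph{Step 2: $S\subset\mathfrak g(N)$ for every $N$ of finite conductor with $\rho(N)\equiv1\pmod{p^2}$.} Let $f$ be an integral form vanishing on $\mathfrak g(N)$, and suppose $f(\Theta_0)\ne0$. The matrix $A_m=M_m^{-1}\Theta'M_m$ is fixed by $N_m$ and congruent to $\Theta_0$ modulo $p^{m-c}$. So (\ref{eq:sen}) gives
\[
(g-1)\bigl(f(C_m)/f(A_m)\bigr)\equiv-\eta(g)\pmod{p^{2m-c}}\qquad(g\in N\cap N_m).
\]
By Lemma~\ref{lem:key} and (\ref{eq:upper}), $\chi\equiv1\pmod{p^{2m-c}}$ on $G_F^{(m+\log_2m+c)}$. This is impossible for large $m$, since $u(F(\zeta_{p^k})/F)-k$ is bounded (\cite{Tat}). Hence $\Theta_0\in\mathfrak g(N)\hot\C_p$.

The space $\mathfrak g(N)$ is stable under conjugation by $\rho(G_K)$. By (\ref{eq:equiv}), the inverse image of $\mathfrak g(N)\hot\C_p$ under $\vartheta$ is an ideal of $\Lie\,\Gamma$. It contains $\partial_0$, hence every $\partial_j=[\partial_0,\partial_j]$.

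\emph{Step 3: a filtration modulo $S$.} For $X\in\M(\Q_p)$, let $v_S(X)$ be the infimum of $v_p(f(X))$ over the integral forms $f$ vanishing on $S$. Thus $v_S(X)=\infty$ if and only if $X\in S$. By (\ref{eq:equiv}) and minimality, $S$ is stable under conjugation by $\rho(G_K)$, and so is $v_S$.

Let $\rho(g)\equiv1\pmod{p^4}$ and $Y=\log\rho(g)$. Then $\mathrm{ad}\,Y=\log\mathrm{Ad}\rho(g)$ preserves $S$. If $f$ is integral and vanishes on $S$, the same is therefore true of $p^{-4}f\circ\mathrm{ad}\,Y$. It follows that $v_S([Y,X])\ge v_S(X)+4$ for all $X$. In the Campbell--Hausdorff series, the brackets of length $r$ have coefficients of valuation at least $1-r$. Hence, for two such logarithms $X$ and $Y$,
\[
v_S\bigl(\log(e^Xe^Y)-X-Y\bigr)\ge\max(v_S(X),v_S(Y))+3.
\]
So the sets
\[
P_k:=\{g\in G_K;\ \rho(g)\equiv1\pmod{p^4},\ v_S(\log\rho(g))\ge k\}
\]
are closed normal subgroups, and $P_k/P_{k+3}$ is abelian and killed by $p^3$. We have $P_k=P_4$ for $k\le4$, and $P_k$ contains the kernel of $\rho$ modulo $p^k$ for $k\ge4$. Raising $g$ to the $p$-th power increases $v_S(\log\rho(g))$ by exactly $1$. Thus Lemma~\ref{lem:growth} applies to the groups $P_k\cap G_F$.

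\emph{Step 4: conclusion.} Apply Lemma~\ref{lem:key} to (\ref{eq:sen}), for all integral forms vanishing on $S$. Together with (\ref{eq:upper}), this gives
\[
u(P_{2m-c}\cap G_F)\le m+\log_2m+c.
\]
So $u(P_k\cap G_F)-k$ is not bounded below, and by Lemma~\ref{lem:growth} the number $u(P_k\cap G_F)$ is independent of $k$. Put $N_0:=\bigcap_kP_k$. Then $\log\rho(N_0)\subset S$ and
\begin{equation}\label{eq:same}
u(N_0\cap G_F)=u(P_4\cap G_F)<\infty.
\end{equation}
Taking $F=K^{\pf}$, we see from Lemma~\ref{lem:pf} that $N_0$ has finite conductor. With Step~2, this proves the first assertion.

If $\rho$ is continuous for the norm, choose $F$ with $G_F\subset P_4$. By (\ref{eq:same}), $N_0$ contains the wild inertia group of $F$. As $P_4/N_0$ is a pro-$p$ group, $N_0$ contains $I_F$. Thus $N_0\cap I_K$ contains an open subgroup of $I_K\cap G_{K_\infty}$. Its image in $\Gamma$ is normal, with Lie algebra containing $\partial_0$, and is therefore open. Hence $N_0\cap I_K$ is open in $I_K$, and we replace $N_0$ by it.
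\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
One direction is Proposition~\ref{prop:frame}. Conversely, let $M$ be a frame. Choose $c\ge1$ with $p^cM^{\pm1}$ integral, and put $k=2c+3$. Choose a finite extension $F/K^{\pf}$ such that $U'\equiv1\pmod{p^k}$ on $G_F$. Let $V'$ be a finite dimensional subrepresentation and $V'^\circ=V'\cap V^\circ$. Let $u$ be the conductor over $F$ of the kernel of the action on $V'^\circ/p$. By density and Lemma~\ref{lem:pf}, it suffices to bound $u$ independently of $V'$.

Let $L/F$ be the splitting field of $V'^\circ/p^k$. Lemma~\ref{lem:char} gives $u(L/F)\le u+2k$. Write $\oo_L=\oo_F[\alpha]$, and let $\Pi$ be the minimal polynomial of $\alpha$. Take $x\in V'^\circ$ and a linear map $\lambda:V^\circ\to\Z_p$. For $g\in G_F$ we have $M\rho(g)x\equiv g(Mx)\pmod{p^{k-c}}$. By Ax's lemma, $Mx$ is congruent modulo $p^{c+1}$ to a finitely supported vector with entries in $p^{-c}\oo_L$. Applying $\lambda M^{-1}$, we find $h\in p^{-2c}\oo_{\C_p}[T]$ with
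\[
\lambda(\rho(g)x)\equiv h(g\alpha)\pmod p\qquad(g\in G_F).
\]

For $s\ge0$, put
\[
\mathcal T_s=\{z\in\oo_{\C_p};\ v_p(\Pi(z))\ge s\},\qquad\mu(s)=\inf_{z\in\mathcal T_s}v_p\bigl(h(z)^p-h(z)\bigr).
\]
The function $\mu$ is concave. Indeed, let $a_i\in\C_p[\Pi]$ be the coefficients of the characteristic polynomial of $h^p-h$ on $\C_p[T]$ over $\C_p[\Pi]$. Then $\mu(s)$ is the minimum over $i$ of $1/i$ times the Gauss valuation of $a_i$ on the disc $v_p(\Pi)\ge s$, and each of these is concave in $s$.

The set $\mathcal T_s$ is the union of the discs $v_p(z-g\alpha)\ge r$, where
\[
s=\sum_{\sigma\in\Gal(L/F)}\min(r,v_p(\alpha-\sigma\alpha))\le r+v_p(\dd_{L/F}).
\]
By Herbrand's formula (\cite[IV, \S~3]{Ser}), $\alpha$ and $g\alpha$ lie in the same disc whenever $g\in G_F^{(s)}$. For $s_1=u+2k+2c+2$ we have $r\ge2c+1$ by (\ref{eq:diff}). Then $h$ is congruent modulo $p$ to an element of $\Z_p$ on each disc, so $\mu(s_1)\ge1$. Also $\mu(0)\ge-2pc$. By concavity, $\mu(s)>0$ for $s>\tau s_1$, where $\tau=2pc/(2pc+1)$.

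For such $s$, the image under $h$ of each disc of $\mathcal T_s$ is a disc contained in $\Z_p+\mm_{\C_p}$, so it lies in one residue class. Hence $\lambda(\rho(g)x)\equiv\lambda(x)\pmod p$ for $g\in G_F^{(s)}$. As $x$ and $\lambda$ are arbitrary, $u\le\tau s_1$. This means $u\le2pc(2k+2c+2)$.
\end{proof}

\section{A counterexample}
In this section $G=G_{\Q_p}$ and $C=\widehat{\overline{\Q}}_p$.

\begin{thm}\label{thm:counter}
There is a Banach representation $V$ of $G$ with the following properties.
\begin{enumerate}
\item There is an equivariant isomorphism $C\hot V\cong C\hot D$, where $D$ is a $\Q_p$-Banach space with trivial action.
\item The space $\mathcal C(G,\Q_p)$ of continuous functions, with the translation action, is a quotient of $V$. In particular, $V$ is faithful.
\end{enumerate}
\end{thm}

For any $K$, pull $V$ back along $G_K\to G$. By (1), it has a frame with $U'=1$, so all $\Theta_j$ vanish. By (2), $\Q_p(1)$ is a subquotient, so no subgroup of finite conductor acts trivially. Thus the existence of a frame does not suffice for Theorem~\ref{thm:main} or Corollary~\ref{cor:zero}, and density cannot be omitted from Theorem~\ref{thm:conv}.

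Below, norms are ultrametric and $G$-invariant, and \emph{may take arbitrary real values}. Completed tensor products carry the tensor norm and the diagonal action. We write $W^{<r}$ for the open ball of radius $r$. A \emph{quotient map} is a map sending each $W^{<r}$ onto the corresponding ball. We call a module $\cN$ over the valuation ring of a perfectoid field \emph{firm} if $\mm\otimes\cN\to\cN$ is bijective, where $\mm$ is the maximal ideal. Kernels of maps between firm modules are firm, since $\mm$ is flat. We use the following two results.
\begin{enumerate}
\item[(A)] (Almost purity, \cite{Tat}, \cite{GR}.) Let $\Phi$ be the completion of a Galois extension, with group $\Lambda$, of a perfectoid field. Let $\cN$ be a firm $\oo_\Phi$-module with discrete semi-linear $\Lambda$-action. Then $H^i(\Lambda,\cN)=0$ for $i>0$, and $\cN^\Lambda$ generates $\cN$.
\item[(B)] Let $L/\Q_p$ be Galois with group $\Lambda$ and $\widehat L$ perfectoid. Then the image of $\oo_C\hot\oo_{\widehat L}\to\mathcal C(\Lambda,\oo_C)$, $a\otimes b\mapsto(g\mapsto ag(b))$, contains $\mathcal C(\Lambda,\mm_C)$.
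\end{enumerate}
Statement (B) goes back to \cite{FM}. In this form it follows from the surjectivity of a semiperfectoid ring onto its perfectoidization (\cite[Theorem~7.4]{BS}).

Let $E=\Q_p(\pi)$ with $\pi^2=-p$, and let $\chi_\pi:G_E\to\oo_E^\times$ be the Lubin--Tate character. The tilt of the completed Lubin--Tate tower is $\Phi=\F_p((T^{1/p^\infty}))$, on which $a\in\oo_E^\times$ acts by $T\mapsto[a](T)$.

Put $\cS=C^\flat\hot_{\F_p}C^\flat$, where $\F_p$ is trivially normed, and let $i_1,i_2:C^\flat\to\cS$ be the two inclusions. Frobenius is bijective on $\cS$ and $\|s^p\|=\|s\|^p$, so $\cS$ is perfectoid. By a \emph{point} of $\cS$ we mean a bounded homomorphism $\iota$ to a complete algebraically closed valued field. The maps $\iota_j=\iota\circ i_j$ are then isometric.

\begin{lem}\label{lem:delta}
There is a family of elements $\delta\in\cS$ of norm $<1$ with the following properties.
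\begin{enumerate}
\item For each $\delta$ there are an open subgroup $G'\subset G_E$ and a character $\mu:G'\to\oo_E^\times$, infinite on inertia and with image isomorphic to $\Z_p$, such that $g(\delta)=[\mu(g)](\delta)$ for $g\in G'$.
\item A point $\iota$ kills all the $\delta$ if and only if $\iota_1=\iota_2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the Fargues--Fontaine curve for $E$ and the classification of its vector bundles (\cite{FF}, \cite[Chapter~II]{FS}). For a perfectoid algebra $R$ of characteristic $p$, let $B(R)$ be the ring of functions on the Frobenius cover of the curve. Put
\[
B_1(R)=B(R)^{\varphi=\pi},\qquad B_{1/2}(R)=B(R)^{\varphi^2=-\pi}.
\]
There is a functorial bijection $B_1(R)\cong R^{\circ\circ}$ under which $a\in\oo_E^\times$ acts by $[a]$ (\cite[Proposition~II.2.2]{FS}). The kernel of $\theta:B_1(C^\flat)\to C$ is a line $Et$, on which $G_E$ acts by $\chi_\pi$.

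Over an algebraically closed field, $B_{1/2}$ is $H^0(\oo(1/2))$. The quaternion division algebra $\mathbb H=E_2\oplus E_2\varphi$ acts on it, where $E_2/E$ is unramified quadratic. The pairing
\[
x\wedge y:=x\varphi(y)-y\varphi(x)
\]
maps $B_{1/2}\times B_{1/2}$ to $B_1$, and $hx\wedge hy=\mathrm{Nrd}(h)\,x\wedge y$ for $h\in\mathbb H$. A nonzero $x$ spans a saturated subbundle $\oo\subset\oo(1/2)$, by stability. So $x\wedge y=0$ implies $y\in Ex$. The map $\underline\theta(x)=(\theta(x),\theta(\varphi x))$ is injective on $B_{1/2}(C^\flat)$, since its kernel is $H^0(\oo(-1/2))=0$.

For $\kappa\in C\setminus E$, consider the space
\[
\mathcal L_\kappa=\{(x,y)\in B_{1/2}(C^\flat)^2;\ \underline\theta(y)=\kappa\,\underline\theta(x)\},
\]
familiar from the Lubin--Tate tower at infinite level (\cite{SW}). It is $H^0(\oo(1/2)\otimes\mathcal F)$, where $\mathcal F$ is the kernel of $\oo^2\to C$, $(a,b)\mapsto\theta(b)-\kappa\theta(a)$. The bundle $\mathcal F$ has rank $2$, degree $-1$ and no sections, so $\mathcal F\cong\oo(-1/2)$. Hence $\mathcal L_\kappa$ has dimension $1$ over $\mathbb H$. Choose a generator $(x,y)$. Since $\kappa\notin E$ and $\underline\theta$ is injective, $x$ and $y$ are independent over $E$. As $\theta(x\wedge y)=0$, we get $x\wedge y\in E^\times t$.

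Let $\overline\chi_\pi$ be the conjugate of $\chi_\pi$ over $\Q_p$. By Tate's theorem (\cite{Tat}), there is $\kappa_0\in C^\times$ on which $G_E$ acts through $\overline\chi_\pi$. We take $\kappa=a\kappa_0$ with $a\in\overline\Q_p^\times$. For $g$ in a small open subgroup $G'\subset G_{E_2(a)}$, the pair $(gx,\overline\chi_\pi(g)^{-1}gy)$ lies in $\mathcal L_\kappa$. So there is $h_g\in\mathbb H^\times$ with
\[
gx=h_gx,\qquad gy=\overline\chi_\pi(g)h_gy.
\]
Applying $g$ to $x\wedge y\in E^\times t$, we find
\[
\mathrm{Nrd}(h_g)=(\chi_\pi/\overline\chi_\pi)(g),\qquad\mathrm{Nrd}(\overline\chi_\pi(g)h_g)=(\chi_\pi\overline\chi_\pi)(g).
\]
Both characters are infinite on inertia and, for small $G'$, have image isomorphic to $\Z_p$.

The ring $\cS$ is a product $\cS_0\times\cS_1$ of $G$-stable factors such that $i_1=i_2\varphi^e$ on $\F_{p^2}$ in $\cS_e$. Let $i_2'$ be $i_2\varphi^e$ on $\cS_e$. Our family consists of the elements
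\[
i_1x\wedge i_2'x,\quad i_1y\wedge i_2'y\quad\in B_1(\cS)\cong\cS^{\circ\circ}\qquad(a\in\overline\Q_p^\times).
\]
Since $i_1$ and $i_2'$ agree on $E_2$ and commute with $\varphi$, the formulas above give (1).

If $\iota_1=\iota_2$, then $\iota$ clearly kills these elements. Conversely, suppose that $\iota$ kills them and factors through $\cS_e$. Then
\begin{equation}\label{eq:prop}
\iota_2\varphi^ex\in E^\times\iota_1x,\qquad\iota_2\varphi^ey\in E^\times\iota_1y.
\end{equation}
Taking the pairing gives $\iota_2t\in E^\times\iota_1t$. The zero of $\iota_jt$ on the curve is the untilt induced from $C$ by $\iota_j$. So, for some $k\in\Z$, the maps $\iota_1$ and $\iota_2\varphi^k$ are the tilts of two continuous $E$-embeddings of $C$ into one field. These differ by an element $g_0\in G_E$, that is, $\iota_2\varphi^k=\iota_1g_0$. Since $\iota_1$ and $\iota_2$ are isometric, $k=0$.

Now $(g_0\varphi^ex,g_0\varphi^ey)$ lies in $\mathcal L_{g_0\kappa}$, and by (\ref{eq:prop}) it lies in $E^\times x\times E^\times y$. Hence $g_0\kappa\in E\kappa$. It follows that $g_0a\in Ea$ for every $a\in\overline\Q_p$. So the $E$-linear map $g_0$ is a scalar, and $g_0=1$.
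\end{proof}

\begin{lem}\label{lem:acyclic}
Let $X$ be a $C$-Banach space with a continuous isometric semi-linear action of $G$. Let $Y$ be the kernel of the multiplication map $W:=C\hot_{\Q_p}X\to X$. Then $H^1(G,Y^{<r})=0$ for all $r$, and $C\hot Y^G\to Y$ is a quotient map.
\end{lem}
\begin{proof}
We may rescale the norm of $X$, so it suffices to consider $r=1$. Put $\overline W=W^{<1}/p$ and $\overline Y=Y^{<1}/p$. These are firm $\oo_C$-modules through the left factor, with discrete $G$-action. The section $x\mapsto1\otimes x$ of the multiplication map shows that $\overline Y$ is the kernel of $\overline W\to X^{<1}/p$.

\emph{Step 1.} The unit ball $\cS^\circ$ acts on $\overline W$ by
\[
(a\otimes b)\cdot(z\otimes x)=a^\sharp z\otimes b^\sharp x\qquad(|a||b|\le1).
\]
To check that this is well defined, expand the first factors of a finite sum of such tensors in an orthogonal $\F_p$-basis of their span, and use the inequality
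\[
|(a+a')^\sharp-a^\sharp-a'^\sharp|\le p^{-1}\max(|a|,|a'|).
\]
The same computation shows that elements of norm at most $p^{-1}$ act as zero. The action is $\oo_C$-linear and compatible with $G$. Since
\[
z\otimes x-1\otimes zx=(z\otimes z^{-1}-1)(1\otimes zx),
\]
the group $\overline Y$ is spanned by the elements $jw$ with $j=a\otimes a^{-1}-1$, $a\in C^{\flat\times}$ and $w\in\overline W$.

\emph{Step 2.} Let $\mathfrak a\subset\cS$ be the ideal generated by all $p$-power roots of the elements $\delta$ of Lemma~\ref{lem:delta}. The norm of $\cS/\overline{\mathfrak a}$ satisfies $\|s^p\|=\|s\|^p$, so it is the supremum over the points (\cite[Theorem~1.3.1]{Ber}). By Lemma~\ref{lem:delta}(2), each $j$ as above lies in $\overline{\mathfrak a}$. Hence $j$ acts on $\overline W$ as some $j'=\sum_is_i\delta_i^{p^{-k_i}}\in\mathfrak a\cap\cS^\circ$.

Any $w\in\overline W$ has the form $(b\otimes1)w'$ with $|b|<1$. For every $k$,
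\[
(b\otimes1)j'=j'^{\,1-p^{-k}}\sum_i(b\otimes1)s_i^{p^{-k}}\,\delta_i^{p^{-k-k_i}},
\]
and $(b\otimes1)s_i^{p^{-k}}\in\cS^\circ$ when $k$ is large. So $\overline Y$ is contained in the sum of the $\delta^{p^{-k}}\overline W$. The reverse inclusion holds because each $\delta$ is killed by the multiplication map $\cS\to C^\flat$.

\emph{Step 3.} Fix $\delta$, with $G'$ and $\mu$ as in Lemma~\ref{lem:delta}(1). Put $\Lambda=\mu(G')$ and $H'=\ker\mu$. The substitution $T\mapsto\delta$ is a $G'$-equivariant map $\oo_\Phi\to\cS^\circ$. Put
\[
\cN_\delta=\mm_\Phi\otimes_{\oo_\Phi}\overline W.
\]
This module is firm over both $\oo_C$ and $\oo_\Phi$. The fixed field of $H'$ is a ramified $\Z_p$-extension, so its completion is perfectoid, and $H^1(H',\cN_\delta)=0$ by (A). The group $\Lambda$ has infinite index in $\oo_E^\times$, so its fixed field in the Lubin--Tate tower also has perfectoid completion. By tilting, (A) applies to $\Phi$ and $\Lambda$. It gives $H^1(\Lambda,\cN_\delta^{H'})=0$, because $\cN_\delta^{H'}=\mm_\Phi\otimes\overline W^{H'}$ is firm. Therefore $H^1(G',\cN_\delta)=0$.

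Let $H\subset G$ correspond to the cyclotomic $\Z_p$-extension, and let $\gamma$ generate $G/H$. For a firm discrete semi-linear $\oo_C$-module $\cN$ killed by $p$, (A) gives
\[
H^1(G,\cN)=\cN^H/(\gamma-1),\qquad H^2(G,\cN)=0.
\]
By Step~2, $\overline Y$ is a quotient of the firm module $\bigoplus_\delta\mathrm{Ind}_{G'}^G\cN_\delta$, whose $H^1$ vanishes by Shapiro's lemma. Hence $H^1(G,\overline Y)=0$. By successive approximation, $H^1(G,Y^{<1})=0$.

\emph{Step 4.} The operator $\gamma-1$ is surjective and locally nilpotent on $\overline Y^H$. Hence every element of $\overline Y^H$ lies in the image of an equivariant map $\mathcal C(G/H,\F_p)\to\overline Y^H$. Extend this map $\oo_C$-linearly. The functions $g\mapsto g(b)$ in (B) are invariant, so (B) gives $\mm_C\overline Y^H\subset\oo_C\overline Y^G$. By (A) and firmness, $\overline Y=\oo_C\overline Y^G$. The invariants of $\overline Y$ lift to $Y^{<1}$ by Step~3. So $Y^{<1}$ is topologically generated over $\oo_C$ by its invariants, which proves the last assertion.
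\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We construct Banach representations $U_n$ inductively. Write $W_n=C\hot U_n$, $D_n=W_n^G$ and $T_n=C\hot D_n$. We require that the natural map $q_n:T_n\to W_n$ be a quotient map. By (B), this holds for $U_0=\mathcal C(G,\Q_p)$.

Given $U_n\subset W_n$, put $X=\ker q_n$ and
\[
U_{n+1}:=q_n^{-1}(U_n)\subset T_n.
\]
Then $U_{n+1}\to U_n$ is a quotient map with kernel $X$. Since $C$ has an orthogonal basis over $\Q_p$, the induced map $W_{n+1}\to W_n$ is a quotient map with kernel $C\hot_{\Q_p}X$. It factors as $q_n\beta_n$, where $\beta_n:W_{n+1}\to T_n$ is the $C$-linear extension of the inclusion. On $C\hot_{\Q_p}X$, the map $\beta_n$ is multiplication. With $Y$ as in Lemma~\ref{lem:acyclic}, the snake lemma therefore gives exact sequences
\[
0\to Y^{<r}\to W_{n+1}^{<r}\xrightarrow{\ \beta_n\ }T_n^{<r}\to0\qquad(r>0).
\]
Since $H^1(G,Y^{<r})=0$, the map $\beta_n:D_{n+1}\to T_n^G=D_n$ is a quotient map. So is its scalar extension $\beta_nq_{n+1}:T_{n+1}\to T_n$. As $C\hot Y^G\to Y$ is a quotient map too, $q_{n+1}$ is one. This completes the induction.

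Now put
\begin{align*}
V&=\{(u_n)\in\varprojlim U_n;\ p^{-n}\|u_n\|\to0\},\\
D&=\{(d_n)\in\varprojlim D_n;\ p^{-n}\|d_n\|\to0\},
\end{align*}
with the weighted supremum norms. The space $V$ is closed in a $c_0$-sum of Banach representations, so it is a Banach representation. The transition maps are quotient maps, so every element of $U_0$ has a bounded compatible system of lifts. This proves (2).

The functor $C\hot-$ commutes with kernels and $c_0$-sums. Hence $C\hot V$ and $C\hot D$ are the analogous weighted limits of the $W_n$ and the $T_n$, whose transition maps are $q_n\beta_n$ and $\beta_nq_{n+1}$. The maps
\[
(w_n)\mapsto(\beta_nw_{n+1}),\qquad(z_n)\mapsto(q_nz_n)
\]
between them are bounded, equivariant and mutually inverse. This proves (1).
\end{proof}

\end{document}
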